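\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The Hilbert numbers increase]{A short proof that the Hilbert numbers increase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{H}(n)$ be the supremum of the number of limit cycles of planar polynomial vector fields of degree $n$. Gasull and Santana proved that $\mathcal{H}(n+1)\geqslant\mathcal{H}(n)+1$. We give a short proof in which every limit cycle comes from a sign change of an analytic function of one variable. It needs no bifurcation theorem, no Lyapunov constant and no structural stability. We also recover their theorem that $\mathcal{H}(n)$ is realized by structurally stable vector fields whose limit cycles are all hyperbolic.
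\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $P$ and $Q$ be real polynomials in two variables. We identify the vector field $X=(P,Q)$ with the differential system
\[
	\dot x=P(x,y),\qquad \dot y=Q(x,y),
\]
and call $\max\{\deg P,\deg Q\}$ its degree. For $n\geqslant1$, let $\mathcal{P}^n$ be the finite-dimensional vector space of fields of degree at most $n$, and let $\mathcal{X}^n$ be its open subset of fields of degree exactly $n$. A \emph{limit cycle} is an isolated periodic orbit, and $\pi(X)$ denotes the number of limit cycles of $X$.

The second part of Hilbert's 16th problem concerns the numbers
\[
	\mathcal{H}(n)=\sup\{\pi(X)\colon X\in\mathcal{X}^n\}\in\mathbb{Z}_{\geqslant0}\cup\{\infty\}.
\]
Christopher and Lloyd \cite{CL} bounded them from below by a function of order $n^2\ln n$. Recent preprints announce a quartic lower bound \cite{Lun} and the finiteness of every $\mathcal{H}(n)$ \cite{OAI}. We use none of these results, and we allow $\mathcal{H}(n)=\infty$. Consecutive Hilbert numbers were compared by Gasull and Santana, whose main theorem is the following.

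\begin{theorem}[\cite{GS}]\label{Main1}
	For every $n\geqslant1$ we have $\mathcal{H}(n+1)\geqslant\mathcal{H}(n)+1$.
\end{theorem}

The purpose of this note is to prove Theorem~\ref{Main1} more simply. We keep the plan of \cite{GS}: make the given cycles persistent, create a singularity far from them, and draw one more cycle out of it. Each of the three steps is replaced by a more elementary one.
\begin{enumerate}[label=(\roman*)]
	\item In \cite{GS} the cycles are sorted by multiplicity, made hyperbolic with the help of Duff's theory of rotated vector fields \cite{Duff}, and placed in a structurally stable field. We also rotate, but we only count signs: the $2k$ sides of $k$ cycles are shared between two opposite rotations, so one rotation gets at least $k$.
	\item In \cite{GS} a geometric lemma provides a tangent line that misses the cycles. The field is multiplied by the equation of that line, and a nilpotent point on the resulting line of singularities is unfolded. We write down the field
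	\begin{equation}\label{eq:Y}
		Y=\Big(\big(1-\tfrac{y}{b}\big)P,\ \big(1-\tfrac{x}{a}\big)Q\Big).
	\end{equation}
	It is close to $X$ when $|a|$ and $|b|$ are large, and $(a,b)$ is automatically a singularity of zero trace. The determinant can be made positive because a polynomial of odd degree takes both signs.
	\item In \cite{GS} the first Lyapunov constant is made nonzero and a Hopf bifurcation is performed. We add a radial term and apply the intermediate value theorem.
\end{enumerate}

Some of these devices have precedents. The use of a rotation of suitable sign is taken from \cite{GS}, and it appears again in \cite{OAI}. The field $((1+\mu x)P,(1+\mu y)Q)$ is used in \cite{GS2}, following a technique of Plesa, to carry limit cycles over to Kolmogorov systems. In \eqref{eq:Y} the two variables in the factors are exchanged, so that one obtains a linear center instead of two invariant lines. Crossed factors also occur in the construction of \cite{CL}, which roughly doubles the degree. The radial term is the one in the Hopf normal form. Ascoli and Novaes \cite{AN} have adapted the argument of \cite{GS} to piecewise polynomial fields.

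Gasull and Santana derive Theorem~\ref{Main1} from a second result, which we also prove although we do not need it. Let $\Sigma^n\subset\mathcal{X}^n$ be the set of structurally stable fields, in the sense of either Sotomayor \cite{Soto} or Shafer \cite{Sha}. The only property of this set that we use is the theorem of these authors that \emph{$\Sigma^n$ is open and dense in $\mathcal{X}^n$}. Let $\Sigma_h^n$ consist of the fields in $\Sigma^n$ all of whose limit cycles are hyperbolic.

\begin{theorem}[\cite{GS}]\label{Main2}
	Let $n\geqslant1$. For every integer $k$ with $0\leqslant k\leqslant\mathcal{H}(n)$ there is $X\in\Sigma_h^n$ with $\pi(X)\geqslant k$. In particular, if $\mathcal{H}(n)$ is finite, then it is attained in $\Sigma_h^n$.
\end{theorem}

Section~\ref{Sec2} contains two facts about rotations, Section~\ref{Sec3} the proofs of the theorems, and Section~\ref{Sec4} some comments. The proof of Theorem~\ref{Main1} uses only Proposition~\ref{P1} and Lemma~\ref{L1}.

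\section{Rotated vector fields}\label{Sec2}

For $X=(P,Q)$ and $\alpha\in\mathbb{R}$ put
\[
	X^\perp=(-Q,P),\qquad X_\alpha=X+\alpha X^\perp.
\]
Up to a constant factor, $X_\alpha$ is $X$ rotated by the angle $\arctan\alpha$. It has the same degree as $X$.

We recall the basic properties of the return map; see \cite[Sections 3.4 and 3.7]{Perko}. Let $\gamma$ be a periodic orbit of $X\in\mathcal{P}^m$ and let $U$ be a neighborhood of $\gamma$. Take a short transversal segment that meets $\gamma$ once, with an arc length coordinate $s$ vanishing on $\gamma$. If $\delta>0$ is small and $Y\in\mathcal{P}^m$ is close to $X$, then the orbit of $Y$ starting at $s\in[-\delta,\delta]$ returns to the segment without leaving $U$, at a point $s+d(s,Y)$. The \emph{displacement} $d$ is analytic in $(s,Y)$. A periodic orbit meets a transversal segment at most once, so the zeros of $d(\cdot,Y)$ correspond bijectively to the periodic orbits of $Y$ through $[-\delta,\delta]$. In $(-\delta,\delta)$, isolated zeros correspond to limit cycles and simple zeros to hyperbolic ones.

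We say that a function \emph{changes sign} on a closed interval if its values at the two endpoints have negative product. An analytic function that changes sign has a zero in the interior of the interval, and this zero is isolated because the function is not identically zero. Thus \emph{a sign change of the displacement yields a limit cycle}.

\begin{proposition}\label{P1}
	Let $k$ be an integer with $0\leqslant k\leqslant\mathcal{H}(n)$. There are an open disc $B\subset\mathbb{R}^2$ and an open set $\mathcal{U}\subset\mathcal{P}^{n+1}$, with $\mathcal{U}\cap\mathcal{X}^n\neq\emptyset$, such that every field in $\mathcal{U}$ has at least $k$ limit cycles contained in $B$.
\end{proposition}

\begin{proof}
Take $X\in\mathcal{X}^n$ with distinct limit cycles $\gamma_1,\dots,\gamma_k$, and an open disc $B$ containing them. Choose pairwise disjoint neighborhoods of these cycles in $B$, and let $d_1,\dots,d_k$ be the corresponding displacements, defined for fields near $X$ in $\mathcal{P}^{n+1}$. Since the cycles are isolated, we can fix a small $\delta>0$ with $d_i(\pm\delta,X)\neq0$ for all $i$. Then fix $\alpha>0$ so small that these $2k$ values keep their signs when $X$ is replaced by $X_\alpha$ or by $X_{-\alpha}$.

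Along $\gamma_i$ the field $X$ is tangent, while $X^\perp$ is normal and nonzero. So one of the fields $X_{\pm\alpha}$ points strictly inward along all of $\gamma_i$, and the other strictly outward. The forward orbit of $s=0$ stays inside $\gamma_i$ for the first and outside for the second, whence
\[
	d_i(0,X_\alpha)\,d_i(0,X_{-\alpha})<0.
\]
Therefore, on each of the intervals $[-\delta,0]$ and $[0,\delta]$, exactly one of $d_i(\cdot,X_\alpha)$ and $d_i(\cdot,X_{-\alpha})$ changes sign. There are $2k$ intervals in all, so one of the two fields has sign changes on at least $k$ of them. By continuity, so does every field in an open neighborhood $\mathcal{U}$ of it in $\mathcal{P}^{n+1}$. These sign changes yield $k$ distinct limit cycles in $B$.
\end{proof}

The next proposition serves only for Theorem~\ref{Main2}. The computation in its proof is classical (see \cite{Duff} and \cite[Section 4.6]{Perko}), and the function $A$ below is the one used in \cite[Proposition 1]{GS}.

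\begin{proposition}\label{P2}
	Let $X\in\mathcal{X}^n$. For all but countably many $\alpha$, every periodic orbit of $X_\alpha$ is hyperbolic.
\end{proposition}

\begin{proof}
Let $q$ lie on a periodic orbit of $X_\beta$ of period $T$. Take the transversal segment through $q$, with unit direction $e$, and put $D(s,\alpha)=d(s,X_\alpha)$. Let $w(t)$ be the derivative with respect to $\alpha$, at $\alpha=\beta$, of the solution of $X_\alpha$ starting at $q$. Then $\dot w=(DX_\beta)w+X^\perp$ and $w(0)=0$, so along the orbit the determinant $f=\det(X_\beta,w)$ satisfies
\[
	\dot f=(\operatorname{div}X_\beta)f+P^2+Q^2,\qquad f(0)=0.
\]
Hence $f(T)>0$. The vectors $w(T)$ and $\partial_\alpha D(0,\beta)\,e$ differ by a multiple of $X_\beta(q)$, so $\partial_\alpha D(0,\beta)\neq0$. Near $(0,\beta)$ the zeros of $D$ therefore form an analytic graph $\alpha=A(s)$, on which $\partial_sD=-A'(s)\,\partial_\alpha D$.

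It follows that $(q,\beta)$ has a neighborhood in $\mathbb{R}^3$ with this property: if $(p,\alpha)$ belongs to it and $p$ lies on a non-hyperbolic periodic orbit of $X_\alpha$, then $\alpha$ is a critical value of $A$. An analytic function on an interval has countably many critical values at most. By Lindel\"of's theorem, countably many of these neighborhoods cover all the pairs $(q,\beta)$, and the claim follows.
\end{proof}

\section{Proof of the main theorems}\label{Sec3}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Let $\mathcal{U}$ be given by Proposition~\ref{P1}. Since $\Sigma^n$ is open and dense in $\mathcal{X}^n$, there is a field $X$ such that $X_\alpha\in\mathcal{U}\cap\Sigma^n$ for all small $\alpha$. Choosing such an $\alpha$ outside the countable set of Proposition~\ref{P2}, we get $X_\alpha\in\Sigma_h^n$ and $\pi(X_\alpha)\geqslant k$.
\end{proof}

The additional limit cycle in Theorem~\ref{Main1} is supplied by the following lemma.

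\begin{lemma}\label{L1}
	Let $F$ and $G$ be polynomials in $(u,v)$ with $F(0,0)G(0,0)>0$, and let $V$ be a neighborhood of the origin. There are arbitrarily small $\lambda,\mu\in\mathbb{R}$ for which
	\begin{equation}\label{eq:Z}
		(\dot u,\dot v)=(-vF,\,uG)+\big(\lambda+\mu(u^2+v^2)\big)(u,v)
	\end{equation}
	has a limit cycle contained in $V$.
\end{lemma}

\begin{proof}
Reversing time and shrinking $V$ if necessary, assume that $V$ is a disc centered at the origin on which $F,G>0$. In polar coordinates $\dot\theta=G\cos^2\theta+F\sin^2\theta>0$, and
\begin{equation}\label{eq:polar}
	\frac{dr}{d\theta}=r\,\frac{(G-F)\cos\theta\sin\theta+\lambda+\mu r^2}{G\cos^2\theta+F\sin^2\theta}.
\end{equation}
This equation is analytic, also at $r=0$, and $r\equiv0$ is a solution. So we can fix $\rho>0$ such that, for all small $\lambda$ and $\mu$, the solution with $r(0)=s\in[0,\rho]$ stays in $V$ for $0\leqslant\theta\leqslant2\pi$. Let $\Delta(s,\lambda,\mu)=r(2\pi)-s$ be the displacement.

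For $r>0$ the right-hand side of \eqref{eq:polar} is strictly increasing in $\mu$, and hence so is $\Delta(\rho,0,\mu)$. Fix an arbitrarily small $\mu$ with $\Delta(\rho,0,\mu)\neq0$.

Next, linearize \eqref{eq:polar} at $r=0$, where $F$ and $G$ take constant values $F_0$ and $G_0$. The term with $\cos\theta\sin\theta$ is then odd in $\theta$ and has zero integral over a period, so
\[
	\frac{\partial\Delta}{\partial s}(0,\lambda,\mu)=\exp\left(\lambda\int_0^{2\pi}\frac{d\theta}{G_0\cos^2\theta+F_0\sin^2\theta}\right)-1.
\]
As $\Delta(0,\lambda,\mu)=0$, for $\lambda\neq0$ the displacement has the sign of $\lambda$ at all small $s>0$. Take $\lambda$ of sign opposite to that of $\Delta(\rho,0,\mu)$, and so small that $\Delta(\rho,\lambda,\mu)$ has the same sign as $\Delta(\rho,0,\mu)$. Then $\Delta(\cdot,\lambda,\mu)$ changes sign on some $[s_0,\rho]$ with $s_0>0$, which yields a limit cycle in $V$.
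\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
Let $n\geqslant2$. It suffices to show that $\mathcal{H}(n+1)\geqslant k+1$ for every integer $k$ with $0\leqslant k\leqslant\mathcal{H}(n)$. Take $B$ and $\mathcal{U}$ from Proposition~\ref{P1}. Since $\mathcal{U}\cap\mathcal{X}^n$ is nonempty and open in $\mathcal{P}^n$, it contains a field $X=(P,Q)$ in which the coefficients of $x^n$ in $P$ and in $Q$ are both nonzero.

The field $Y$ in \eqref{eq:Y} has degree $n+1$ and tends to $X$ in $\mathcal{P}^{n+1}$ as $|a|,|b|\to\infty$. So there is $R>0$ such that $Y\in\mathcal{U}$ and $(a,b)\notin\overline B$ whenever $|a|,|b|\geqslant R$. Put $b=R$. The polynomial $a\mapsto aP(a,b)Q(a,b)$ has odd degree $2n+1$, so it is negative at some $a$ with $|a|\geqslant R$. For this $a$, in the coordinates $u=x-a$, $v=y-b$,
\[
	Y=(-vF,\,uG),\qquad F=P/b,\quad G=-Q/a,
\]
and $FG>0$ at $u=v=0$.

Apply Lemma~\ref{L1} with $V$ disjoint from $B$. The term added in \eqref{eq:Z} has degree at most $3\leqslant n+1$, so for small $\lambda$ and $\mu$ the new field still lies in the open set $\mathcal{U}\cap\mathcal{X}^{n+1}$. It has at least $k$ limit cycles in $B$ and another one in $V$, as required.

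For $n=1$ we have $\mathcal{H}(1)=0$, so one quadratic system with a limit cycle is enough. A classical example (compare \cite{Chr}) is
\[
	\dot x=x^2+y^2-1-y(x+2),\qquad \dot y=x(x+2).
\]
On the unit circle the field equals $(x+2)(-y,x)$, so the circle is a periodic orbit. It is a limit cycle, because the integral of the divergence along it is
\[
	\int_0^{2\pi}\frac{2\cos\theta-\sin\theta}{2+\cos\theta}\,d\theta=4\pi\Big(1-\frac{2}{\sqrt3}\Big)\neq0.\qedhere
\]
\end{proof}

\section{Final remarks}\label{Sec4}

The proof of Theorem~\ref{Main1} handles only finitely many cycles at a time. For this reason it treats finite and infinite $\mathcal{H}(n)$ together, and it does not depend on whether an individual polynomial field can have infinitely many limit cycles.

In Lemma~\ref{L1} we never have to decide whether the origin is a center or a weak focus, nor of which order. The parameter $\mu$ only ensures that one chosen orbit is not closed, and $\lambda$ makes the orbits near the origin spiral the other way. Likewise, the multiplicities of the given cycles play no role in Proposition~\ref{P1}. The cycles obtained need not be hyperbolic, but Theorem~\ref{Main2}, applied in degree $n+1$, provides as many hyperbolic ones.

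\end{document}
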